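# A Short Proof and a Correction of the Complexity Classification for Fragments of Default Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyersdorff, Meier, Thomas, and Vollmer classified extension existence, credulous reasoning, and skeptical reasoning in propositional default logic for every finite set of Boolean connectives. We give a short proof of the complete classification, which derives the first two problems from the third. It also corrects two groups of entries. For the monotone fragments listed as $\Delta_2^p$-complete, the three problems are NP-, DP-, and coNP-complete, respectively. The disjunctive fragments listed as P-complete are NL-complete. The published versions of these entries are equivalent to $\Delta_2^p=\Theta_2^p$ and to $\mathrm{P}=\mathrm{NL}$. All other entries are proved as stated.

**Keywords:** default logic, Post's lattice, computational complexity

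## 1 Introduction

Reiter's default logic [Rei80] adds to classical logic rules that may be applied as long as some assumption has not been refuted. A theory with such rules describes a family of belief sets, its *extensions*. Three questions arise for a given theory and formula:

1. Is there an extension (*extension existence*)?
2. Does some extension contain the formula (*credulous reasoning*)?
3. Do all extensions contain it (*skeptical reasoning*)?

Gottlob [Got92] and Stillman [Sti92] located these problems on the second level of the polynomial hierarchy, and Kautz and Selman [KS91] studied syntactic restrictions. Beyersdorff, Meier, Thomas, and Vollmer [BMTV12] then restricted the connectives to an arbitrary finite set $B$ and classified all three problems along Post's lattice. Their proof is also outlined in the survey [TV10]. It treats extension existence first and then adapts the arguments to the other two problems. It relies on Gottlob's theorem, on a classification of the implication problem [BMTV09], and on Lewis's read-once representations [Lew79].

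We prove the classification without these three results. The proof starts from skeptical reasoning. For monotone or 1-reproducing connectives, this is membership in the closure of a set under ordinary inference rules. For the remaining connectives, one guesses the usable rules. Three constructions give all lower bounds, and one additional default transfers them to the other two problems.

**The published statement needs two corrections.** Non-membership in the closure just mentioned has a short certificate, and for disjunctions the closure is computed by graph reachability. The $\Delta_2^p$-completeness claims for monotone connectives and the P-completeness claims for disjunctions are therefore false unless complexity classes collapse. We do not prove those claims. We determine the exact complexity in these cases, show that the claims are equivalent to the collapses, and give counterexamples to the two published reductions. Every other claim of Theorems 5.4, 5.9, and 5.12 of [BMTV12] is proved under the same reducibility. (Numbers refer to the arXiv version.)

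Sections 2 and 3 collect what we need about complexity classes and clones. Section 4 describes extensions. Section 5 proves the classification and compares it with the published one, and Section 6 concludes.

## 2 Preliminaries

We use standard complexity classes [Pap94]. DP consists of the intersections of an NP language with a coNP language. $\Theta_2^p$ consists of the languages decidable in polynomial time with one round of parallel NP queries.

As in [BMTV12], $A\le_{\rm cd}\Pi$ means that $A$ is decided by logtime-uniform $\mathrm{AC}^0$ circuits with oracle gates for $\Pi$. The class NL is closed under complement [Imm88, Sze88], and hence under $\le_{\rm cd}$. Formulae over a fixed finite set of connectives can be evaluated in logarithmic space [Lyn77].

We use the following problems, each complete under logspace many-one reductions.

- HGAP is P-complete [Coo74]. An instance consists of a set $S$ of nodes, a node $r$, and a list of triples $(u,v,w)$ of nodes. We mark $S$, and mark $w$ whenever $u$ and $v$ are marked. The question is whether $r$ gets marked.
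- Graph reachability, GAP, is the special case in which $|S|=1$ and always $u=v$. It is NL-complete, also under $\le_{\rm cd}$ [Vol99].
- Validity of a 3DNF formula is coNP-complete. Deciding for two such formulae whether the first is invalid and the second valid is DP-complete [PY84].
- Truth of $\forall X\,\exists Y\,\chi$, with $\chi$ in 3CNF, is $\Pi_2^p$-complete [Sto76].

The following observation lets us work with logspace reductions throughout.

**Lemma 2.1.** *If $\Pi$ is NL-hard under $\le_{\rm cd}$ and $A$ is logspace many-one reducible to $\Pi$, then $A\le_{\rm cd}\Pi$.*

*Proof.* Let $h$ be the reduction. The predicates "$|h(x)|=m$" and "bit $i$ of $h(x)$ is 1" are in NL, so constant-depth circuits with $\Pi$-gates compute them. For each possible $m$, feed the first $m$ bits to a $\Pi$-gate, and select the gate with $m=|h(x)|$. ∎

We write $\mathcal L$ for the set of all formulae, $\mathrm{Th}(A)$ for the set of consequences of $A$, and $\mathbf 1$ for the assignment that makes every variable true.

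## 3 Boolean Clones and the Implication Problem

Throughout, $B$ is a finite set of Boolean functions, and a *$B$-formula* uses connectives from $B$ only. The *clone* $[B]$ is the closure of $B$ and the projections under composition. We put
$$B^+:=[B\cup\{1\}],\qquad g(x,y,z):=x\lor(y\land z).$$

The proofs use the following clones:

- $\mathsf{BF}$, $\mathsf M$, and $\mathsf L$ consist of all, the monotone, and the affine functions, respectively.
- $\mathsf R_1$ consists of the *1-reproducing* functions, those with value 1 at $(1,\dots,1)$.
- $\mathsf E=[\land,0,1]$, $\mathsf V=[\lor,0,1]$, $\mathsf N=[\neg,0,1]$, and $\mathsf I=[0,1]$.
- $\mathsf E_1,\mathsf V_1,\mathsf L_1,\mathsf I_1$ are the intersections of $\mathsf E,\mathsf V,\mathsf L,\mathsf I$ with $\mathsf R_1$. Note that ${\leftrightarrow}\in\mathsf L_1$.

Other names, which occur only in statements, are the standard ones [BCRV03]. We need the part of Post's lattice above the constant 1.

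**Theorem 3.1** ([Pos41], see [BCRV03]). *If $B\not\subseteq\mathsf R_1$, then $B^+$ is one of $\mathsf{BF},\mathsf M,\mathsf L,\mathsf N,\mathsf E,\mathsf V,\mathsf I$. If $B\subseteq\mathsf R_1$, then $g\in B^+$ or $B^+$ is one of $\mathsf E_1,\mathsf L_1,\mathsf V_1,\mathsf I_1$.*

About implication, the following elementary facts suffice (cf. [BMTV09]).

**Lemma 3.2.** *Let $A$ be a finite set of $B$-formulae and $\psi$ a $B$-formula.*

1. *If $B\subseteq\mathsf L$, then $A\models\psi$ and $A\models\neg\psi$ are decidable in polynomial time.*
2. *If $B\subseteq\mathsf E$, then $A\models\psi$ is decidable in polynomial time.*
3. *If $B\subseteq\mathsf V$ and $A\ne\emptyset$, then $A\models\psi$ if and only if $\chi\models\psi$ for a single $\chi\in A$. The latter is decidable in logarithmic space.*

*Proof.* (1) Each formula is a linear equation over $\mathrm{GF}(2)$. Its coefficients are found by evaluating it at the zero and unit vectors. Apply Gaussian elimination.

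(2) A formula false under $\mathbf 1$ is unsatisfiable. Any other formula is equivalent to the conjunction of those variables whose flipping in $\mathbf 1$ falsifies it. It remains to compare sets of variables.

(3) If the zero assignment satisfies $\psi$, then $\psi$ is valid and the claim is clear. Otherwise $\psi$ is equivalent to the disjunction of the set $X$ of those variables whose unit vector satisfies $\psi$. The assignment $\sigma$ that is 0 exactly on $X$ is the greatest countermodel of $\psi$. By monotonicity, a set of $B$-formulae implies $\psi$ if and only if $\sigma$ falsifies one of its members. All these tests are formula evaluations. ∎

## 4 Default Logic

A *$B$-default theory* $\langle W,D\rangle$ consists of a finite set $W$ of $B$-formulae and a finite set $D$ of *defaults* $d=\frac{\alpha_d:\beta_d}{\gamma_d}$. The *prerequisite* $\alpha_d$, *justification* $\beta_d$, and *consequent* $\gamma_d$ are $B$-formulae. Sets are encoded as lists, with repetitions allowed.

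For $J\subseteq D$, let $C(J)$ be the least deductively closed superset of $W$ that is *closed under $J$*, meaning that it contains $\gamma_d$ whenever $d\in J$ and it contains $\alpha_d$. Reiter's operator is
$$\Gamma(E)=C(\{d\in D\mid\neg\beta_d\notin E\}),$$
and a *(stable) extension* is a set $E$ with $\Gamma(E)=E$. The problems $\mathrm{EXT}(B)$, $\mathrm{CRED}(B)$, and $\mathrm{SKEP}(B)$ are the three questions of the introduction, for $B$-default theories and $B$-formulae $\varphi$.

For $G\subseteq D$ put $W_G:=W\cup\{\gamma_d\mid d\in G\}$. The set $C(J)$ is computed by the following *iteration*: start with $G=\emptyset$, and add to $G$ some $d\in J\setminus G$ with $W_G\models\alpha_d$ for as long as possible. Every added consequent lies in $C(J)$, and the final set $\mathrm{Th}(W_G)$ is closed under $J$. Hence $C(J)=\mathrm{Th}(W_G)$ at the end.

Call $J$ *stable* if $J=\{d\in D\mid\neg\beta_d\notin C(J)\}$. The next lemma is well known [Rei80, MT93]; stable sets correspond to Niemelä's full sets [Nie95].

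**Lemma 4.1.** *The extensions are exactly the sets $C(J)$ with $J$ stable. If $W$ is inconsistent, then $\mathcal L$ is the only extension. Otherwise every extension is consistent.*

*Proof.* If $J$ is stable, then $\Gamma(C(J))=C(J)$. If $\Gamma(E)=E$, then $J=\{d\mid\neg\beta_d\notin E\}$ satisfies $C(J)=E$ and is therefore stable. For inconsistent $W$, the operator $\Gamma$ is constantly $\mathcal L$. For consistent $W$, we have $\Gamma(\mathcal L)=\mathrm{Th}(W)\neq\mathcal L$. ∎

**Corollary 4.2.** *$\mathrm{EXT}(B)$, $\mathrm{CRED}(B)$, and the complement of $\mathrm{SKEP}(B)$ are in $\Sigma_2^p$. They are in NP if $B\subseteq\mathsf L$.*

*Proof.* Guess $J$, run the iteration, check that $J$ is stable, and test whether $\varphi\in C(J)$. This takes polynomially many tests $W_G\models\psi$, where $\psi$ is some $\alpha_d$, some $\neg\beta_d$, or $\varphi$. Answer them with an NP oracle or, if $B\subseteq\mathsf L$, by Lemma 3.2(1). ∎

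## 5 The Complexity of Default Reasoning

Three lemmas prepare the classification. The first allows us to use any connectives of $B^+$ in reductions. It combines Lewis's elimination of the constant 1 [Lew79] with balanced formulae, as is done in [BMTV12].

**Lemma 5.1.** *Let $B'\subseteq B^+$ be finite. Instances over $B'$ whose formulae have logarithmic depth can be transformed in logarithmic space into instances over $B$ with the same answers to all three questions.*

*Proof.* Replace each connective by a fixed equivalent $(B\cup\{1\})$-formula. The depth grows by a constant factor, so the result has polynomial size and can be printed by a logspace depth-first traversal. Then replace 1 by a fresh variable $t$, and add $t$ to $W$. Neither step changes the outcome of any test $W_G\models\psi$ in the proof of Corollary 4.2, and these outcomes determine the answers. ∎

The second lemma refines the uniqueness observation in [BMTV12, Lemma 5.2]. Put
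$$J_1:=\{d\in D\mid\mathbf 1\models\beta_d\},\qquad K:=C(J_1).$$

**Lemma 5.2.** *Let $B\subseteq\mathsf M$ or $B\subseteq\mathsf R_1$.*

1. *No set other than $K$ is an extension. $K$ is an extension if and only if $W$ is inconsistent or $K$ is consistent.*
2. *Every extension contains $\varphi$ if and only if $\varphi\in K$.*
3. *If $B\subseteq\mathsf R_1$, there is exactly one extension.*

*Proof.* (1) For inconsistent $W$ this is Lemma 4.1. Let $W$ be consistent, so that all extensions are consistent. Note that every satisfiable $B$-formula is true under $\mathbf 1$.

Suppose that $C(J)$ is consistent. It is generated by $B$-formulae, so $\mathbf 1$ is a model of it. Thus $\neg\beta_d\notin C(J)$ for $d\in J_1$. For $d\notin J_1$, the formula $\beta_d$ is unsatisfiable, so $\neg\beta_d\in C(J)$. Hence such a $J$ is stable if and only if $J=J_1$, and Lemma 4.1 gives the claim.

(2) If $K$ is not an extension, then there is none and $K=\mathcal L$, so both conditions hold. Otherwise $K$ is the only extension.

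(3) Here $\mathbf 1$ satisfies all $B$-formulae, so $K$ is consistent. ∎

The third lemma is the familiar use of a default as a constraint.

**Lemma 5.3.** *If $W$ is consistent, then the extensions of $\langle W,D\cup\{\frac{\varphi:1}{0}\}\rangle$ are exactly the extensions of $\langle W,D\rangle$ that do not contain $\varphi$.*

*Proof.* By Lemma 4.1 we need only consider consistent, deductively closed sets $E$. For these $\neg1\notin E$. The operator of the enlarged theory therefore maps $E$ to $\Gamma(E)$ if $\varphi\notin\Gamma(E)$, and to $\mathcal L$ otherwise. It fixes $E$ if and only if $\Gamma(E)=E$ and $\varphi\notin E$. ∎

We can now state the classification. By Theorem 3.1, every $B$ falls into one of the eight rows below. The column for $[B]$, read off Post's lattice, expresses the same cases in the notation of [BMTV12].

**Theorem 5.4.** *For every finite set $B$ of Boolean functions, the three problems are complete for the following classes, both under $\le_{\rm cd}$ and under logspace many-one reductions. "Trivial" means that the answer is always yes.*

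| Row | $B^+$ | $[B]$ | EXT | CRED | SKEP |
|---|---|---|---|---|---|
| 1 | $\mathsf{BF}$ | $\mathsf S_1\subseteq[B]$ or $\mathsf D\subseteq[B]$ | $\Sigma_2^p$ | $\Sigma_2^p$ | $\Pi_2^p$ |
| 2 | $\mathsf M$ | $\mathsf S_{11}\subseteq[B]\subseteq\mathsf M$ | NP | DP | coNP |
| 3 | $\mathsf N,\mathsf L$ | $\mathsf N,\mathsf N_2,\mathsf L,\mathsf L_0,\mathsf L_3$ | NP | NP | coNP |
| 4 | $\mathsf E$ | $\mathsf E,\mathsf E_0$ | P | P | P |
| 5 | $\mathsf V,\mathsf I$ | $\mathsf V,\mathsf V_0,\mathsf I,\mathsf I_0$ | NL | NL | NL |
| 6 | $g\in B^+\subseteq\mathsf R_1$ | within $\mathsf R_1$, containing $\mathsf S_{00}$, $\mathsf S_{10}$, or $\mathsf D_2$ | trivial | coNP | coNP |
| 7 | $\mathsf E_1,\mathsf L_1$ | $\mathsf E_1,\mathsf E_2,\mathsf L_1,\mathsf L_2$ | trivial | P | P |
| 8 | $\mathsf V_1,\mathsf I_1$ | $\mathsf V_1,\mathsf V_2,\mathsf I_1,\mathsf I_2$ | trivial | NL | NL |

Section 5.1 settles the last column, and Section 5.2 deduces the other two.

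### 5.1 The Skeptical Reasoning Problem

**Proposition 5.5.** *$\mathrm{SKEP}(B)$ is*

1. *in coNP if $B\subseteq\mathsf M$ or $B\subseteq\mathsf R_1$,*
2. *in P if $B\subseteq\mathsf E$ or $B\subseteq\mathsf L_1$, and*
3. *in NL if $B\subseteq\mathsf V$.*

*Proof.* By Lemma 5.2 we have to decide whether $\varphi\in K$. Membership in $J_1$ is a formula evaluation.

(1) We claim that $\varphi\notin K$ if and only if there is a set $G\subseteq J_1$ with
$$W_G\not\models\varphi\qquad\text{and}\qquad W_G\not\models\alpha_d\ \text{ for all }d\in J_1\setminus G.$$
If $\varphi\notin K$, take the final set $G$ of the iteration. Conversely, for any such $G$ the set $\mathrm{Th}(W_G)$ is closed under $J_1$, so it includes $K$, and it omits $\varphi$. The set $G$, together with one countermodel for each displayed non-implication, is an NP certificate for $\varphi\notin K$.

(2) Run the iteration, using Lemma 3.2(1) or (2).

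(3) Form a graph whose vertices are the constant 1 and the formulae of the instance. Draw an edge from 1 to each member of $W$, from $\chi$ to $\psi$ whenever $\chi\models\psi$, and from $\alpha_d$ to $\gamma_d$ for each $d\in J_1$. By Lemma 3.2(3) this takes logarithmic space.

Let $R$ be the set of vertices reachable from 1. Clearly $R\subseteq K$. By Lemma 3.2(3), every vertex implied by $R$ is implied by one member of $R$, and so lies in $R$. Hence $\mathrm{Th}(R)$ includes $W$ and is closed under $J_1$, which gives $K=\mathrm{Th}(R)$. Thus $\varphi\in K$ if and only if $\varphi\in R$. ∎

The lower bounds use three constructions. The first extends the hypergraph reduction of [BMTV12] from $\land$ to $\leftrightarrow$. The second is the usual replacement of negative literals by new variables. The third uses the defaults for choosing an assignment found in [KS91, Got92].

**Proposition 5.6.** *Under logspace many-one reductions, $\mathrm{SKEP}(B)$ is*

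1. *NL-hard for every $B$,*
2. *P-hard if $B^+$ contains $\land$ or $\leftrightarrow$,*
3. *coNP-hard if $g\in B^+$,*
4. *coNP-hard if $\neg\in B^+$, and*
5. *$\Pi_2^p$-hard if $B^+=\mathsf{BF}$.*

*Proof.* By Lemma 5.1 we may use connectives from $B^+$, provided that all formulae have logarithmic depth. In every construction $W$ will be consistent.

*Parts (1) and (2).* For (2), let $\circ\in\{\land,\leftrightarrow\}$ belong to $B^+$. Map an instance of HGAP to $W=\{p_s\mid s\in S\}$, the query $p_r$, and, for each triple $(u,v,w)$, the default
$$\frac{p_u\circ p_v:1}{p_w}\quad\text{if }u\ne v,\qquad\qquad\frac{p_u:1}{p_w}\quad\text{if }u=v.$$
For $u\neq v$, a set of variables implies $p_u\circ p_v$ if and only if it contains both $p_u$ and $p_v$. So the iteration for $K$ derives exactly the variables of the marked nodes. All formulae are 1-reproducing, and Lemma 5.2 shows that the reduction is correct. Instances of GAP do not need $\circ$, which proves (1).

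*Part (3).* Let $\psi=\bigvee_j(\ell_{j1}\land\ell_{j2}\land\ell_{j3})$ be a 3DNF formula over $X$. Take fresh variables $f$ and $x'$ for $x\in X$, and put $x^*:=x$ and $(\neg x)^*:=x'$. Define
$$W_X:=\{x\lor x'\mid x\in X\},\qquad\psi^*:=\bigvee_j g\bigl(f,\ell_{j1}^*,g(f,\ell_{j2}^*,\ell_{j3}^*)\bigr).$$
Here $x\lor y$ stands for $g(x,y,y)$, and the long disjunction is a balanced tree. Its $j$th member is equivalent to $f\lor(\ell_{j1}^*\land\ell_{j2}^*\land\ell_{j3}^*)$.

The minimal models of $W_X$ are the assignments with $f=0$ and $x'=\neg x$ for all $x\in X$. On these, $\psi^*$ agrees with $\psi$. Since $\psi^*$ is monotone,
$$W_X\models\psi^*\iff\psi\text{ is valid}.\tag{$*$}$$
The only extension of $\langle W_X,\emptyset\rangle$ is $\mathrm{Th}(W_X)$, so this theory and the query $\psi^*$ give the reduction.

*Parts (4) and (5).* For (4), the input is $\psi$ as above. For (5), it is $\forall X\,\exists Y\,\chi$, with $\chi$ written as a balanced formula. Let $W=\emptyset$, take fresh variables $q$ and $c_j$, and let the query be $q$. The set $D$ contains $\frac{1:\ell}{\ell}$ for every literal $\ell$ over $X$, together with
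$$\frac{\ell_{j1}:\ell_{j2}}{c_j}\ \text{ and }\ \frac{c_j:\ell_{j3}}{q}\ \text{ for all }j\text{ in case (4)},\qquad\quad\frac{1:\chi}{q}\ \text{ in case (5)}.$$

Identify an assignment $\sigma$ to $X$ with its set of true literals. Let $J_\sigma$ be the set of defaults whose justification is consistent with $\sigma$. We claim that the extensions are exactly the sets $C(J_\sigma)$.

No fresh variable occurs in a justification. So for every set $Q$ of fresh variables,
$$\{d\in D\mid\neg\beta_d\notin\mathrm{Th}(\sigma\cup Q)\}=J_\sigma.$$
The set $C(J_\sigma)$ has the form $\mathrm{Th}(\sigma\cup Q)$, so $J_\sigma$ is stable. Conversely, an extension $E$ is consistent and is generated by consequents. It contains $x$ or $\neg x$ for each $x\in X$, because of the default $\frac{1:x}{x}$. Thus $E=\mathrm{Th}(\sigma\cup Q)$ for some $\sigma$ and $Q$, and $E=\Gamma(E)=C(J_\sigma)$. This proves the claim.

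In case (4), $q\in C(J_\sigma)$ if and only if $\sigma$ satisfies some term of $\psi$. In case (5), $q\in C(J_\sigma)$ if and only if $\sigma$ extends to a model of $\chi$. Hence $q$ lies in all extensions if and only if $\psi$ is valid or $\forall X\,\exists Y\,\chi$ is true, respectively. ∎

### 5.2 The Extension Existence and the Credulous Reasoning Problem

*Proof of Theorem 5.4.* For $\mathrm{SKEP}(B)$, the upper bounds come from Corollary 4.2 in rows 1 and 3, and from Proposition 5.5 in the other rows. The lower bounds are Proposition 5.6.

In rows 6–8 there is exactly one extension, by Lemma 5.2. So $\mathrm{EXT}(B)$ is trivial and $\mathrm{CRED}(B)=\mathrm{SKEP}(B)$. It remains to treat EXT and CRED in rows 1–5.

*Upper bounds.* Rows 1 and 3 are Corollary 4.2. In rows 2, 4, and 5 we have $B\subseteq\mathsf M$. For a fresh variable $z$, the set $K$ is consistent if and only if $z\notin K$. By Lemma 5.2, an extension exists if and only if some member of $W$ is false under $\mathbf 1$ or the skeptical query $z$ fails. So $\mathrm{EXT}(B)$ is in NP, P, and NL, respectively.

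As there is at most one extension, a credulous query succeeds if and only if an extension exists and the same query succeeds skeptically. So $\mathrm{CRED}(B)$ is in DP, P, and NL, respectively.

*Lower bounds.* In rows 1–5 we have $0\in B^+$. Take an instance $(\langle W,D\rangle,\varphi)$ constructed in Proposition 5.6, and add $\frac{\varphi:1}{0}$ before applying Lemma 5.1. By Lemma 5.3, the new theory has an extension if and only if the skeptical query fails. Thus $\mathrm{EXT}(B)$ is hard for the complements of the class in the last column. With the query 1, so is $\mathrm{CRED}(B)$.

This leaves only DP-hardness in row 2. Given 3DNF formulae $\psi_1,\psi_2$ over $X$, take the theory $\langle W_X,\{\frac{\psi_1^*:1}{0}\}\rangle$ and the query $\psi_2^*$. By Lemma 5.3 and $(*)$, some extension contains $\psi_2^*$ if and only if $\psi_1$ is invalid and $\psi_2$ is valid.

*Constant-depth reductions.* Our reductions from GAP or its complement have constant depth. For each entry $(u,w)$ of the adjacency matrix, write $\frac{p_u:1}{p_w}$ if it is an edge and $\frac{p_u:1}{p_u}$ otherwise, using indices of equal length. Lemma 5.1 only replaces the constants by fixed strings and adds $t$. Hence every nontrivial problem in the table is NL-hard under $\le_{\rm cd}$, and Lemma 2.1 converts all the other reductions. ∎

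### 5.3 Comparison with the Published Classification

Theorem 5.4 contains every claim of Theorems 5.4, 5.9, and 5.12 of [BMTV12], with two exceptions. That paper lists all three problems in row 2 as $\Delta_2^p$-complete, and it lists the nontrivial problems with $\mathsf V_2\subseteq[B]\subseteq\mathsf V$ as P-complete. (Item 3 of its Theorem 5.12 also covers row 2, and agrees with our entry.)

**Proposition 5.7.** *Let $\Pi$ be a nontrivial one of the three problems for $B$, and consider completeness under $\le_{\rm cd}$.*

1. *If $\mathsf V_2\subseteq[B]\subseteq\mathsf V$, then $\Pi$ is P-complete if and only if $\mathrm P=\mathrm{NL}$.*
2. *If $\mathsf S_{11}\subseteq[B]\subseteq\mathsf M$, then $\Pi$ is $\Delta_2^p$-complete if and only if $\Delta_2^p=\Theta_2^p$.*

*Proof.* (1) $\Pi$ is NL-complete, and NL is closed under $\le_{\rm cd}$.

(2) It suffices to show that the languages $\le_{\rm cd}$-reducible to $\Pi$ are exactly those in $\Theta_2^p$. Since $\Pi\in\mathrm{DP}$, a constant-depth circuit with $\Pi$-gates can be evaluated with constantly many rounds of parallel NP queries. Buss and Hay [BH91] showed that constantly many rounds can be replaced by one.

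For the converse we use the standard counting argument. Consider a machine that asks one round of SAT queries on input $x$. Let $N(x,k)$ say that at least $k$ of its queries are satisfiable. Let $A(x,k)$ say that there are $k$ satisfiable queries such that the machine accepts when precisely these are answered yes. The machine accepts $x$ if and only if $A(x,k)\land\neg N(x,k+1)$ holds for some $k$. Both predicates are in NP, and so they reduce to $\Pi$ under $\le_{\rm cd}$. ∎

The two published reductions fail on small inputs, which we give in the notation of [BMTV12].

*Lemma 5.5 of [BMTV12].* Take $\varphi^1=z_{11}$ and $\varphi^2=\neg x_1\land z_{21}$. Then $c_1=1$ and $c_2=0$, so the constructed theory should have no extension. Its set $W$ is equivalent to $z_{11}\land x_1'\land z_{21}$. The assignment that makes just these three variables true falsifies both prerequisites. Hence $\mathrm{Th}(W)$ is an extension.

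*Lemma 5.7 of [BMTV12], disjunctive case.* Take $S=\{s\}$ and the hyperedges $s\to a$, $s\to b$, and $\{a,b\}\to t$. The target $t$ is reachable, so there should be no extension. From $p_a\lor p_b\lor p_t$ the defaults derive $p_b\lor p_t$ and $p_a\lor p_t$. These imply neither of the remaining prerequisites, $p_s\lor p_t$ and $p_s\lor p_a\lor p_b$. Hence an extension exists.

## 6 Conclusion

For every finite set of connectives, the complexity of the three problems is determined by the clone $B^+$, and the bounds follow from the analysis of skeptical reasoning. In the monotone and 1-reproducing fragments, the iteration that computes the extension appears to need adaptive oracle queries. A closed set of rules with countermodels removes that need. This also supplies the coNP bound in row 6, where the oracle algorithm of [BMTV12], as written, gives only $\Delta_2^p$.

Certifying non-membership in a least fixed point by a closed superset is a standard idea. The closest earlier result we know of is the coNP bound for 1-valid theories in the classification of Chapdelaine, Hermann, and Schnoor [CHS07] (see [TV10]), which restricts clause types instead of connectives. The $\Delta_2^p$ and P entries discussed in Section 5.3 are repeated in [TV10], and we know of no earlier correction.
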